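\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}

\title{The motivic class of a classifying stack and Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

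\begin{abstract}
Let $G$ be a linear algebraic group over a field of characteristic zero, and suppose that the expected formula $\set{BG}\set{G^\circ}=1$ holds in the Grothendieck ring of stacks. We prove that smooth projective models of $BG$ and of $G^\circ$ then admit a decomposition of the diagonal in \'etale cohomology, and in integral singular cohomology over $\CC$. For groups of multiplicative type we show that $\set{BG}$ determines the stable birational type of $BG$, and that the formula forces $G^\circ\times BG$ to be stably rational. We also characterize the tori and the finite commutative group schemes which satisfy the formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero, and let $K_0(\on{Stacks}_F)$ be the Grothendieck ring of algebraic stacks of finite type over $F$ with affine stabilizers. Ekedahl showed that it is obtained from the Grothendieck ring of varieties $K_0(\on{Var}_F)$ by inverting $\LL:=\set{\mathbb A^1}$ and $\LL^i-1$ for all $i\geq 1$; see \cite[Theorem 1.2]{ekedahl-stacks}. For a linear algebraic group $G$ over $F$, the expected value of the class $\set{BG}$ is $1$ if $G$ is finite, and $\set{G}^{-1}$ if $G$ is connected; see \cite{bergh}. Writing $G^\circ$ for the identity component, we combine the two cases as
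\begin{equation}\label{exp}
\set{BG}\set{G^\circ}=1.
\end{equation}

Ever since \cite{ekedahl-finite}, this formula has been compared with Noether's problem. The latter asks whether $BG$ is stably rational, that is, whether $\GL_N/G$ is stably rational for one, and hence for every, embedding $G\subseteq \GL_N$. Scavia \cite[Questions 1.1 and 1.4]{scavia} asked whether the two properties are equivalent. He showed that they are not: if $F$ has a biquadratic extension, then some torus and some finite commutative group scheme over $F$ violate (\ref{exp}), although their classifying stacks are stably rational. This paper is about the opposite direction.

\begin{question}\label{question}
What does (\ref{exp}) imply about the birational geometry of $BG$?
\end{question}

Stable birational types are recovered from $K_0(\on{Var}_F)$ by setting $\LL$ equal to zero \cite{larsen-lunts}. They are in general lost when $\LL$ is inverted \cite{borisov}, so there is no formal reason to expect an answer. For finite groups, two obstructions to stable rationality are known to obstruct (\ref{exp}) over $\CC$. Ekedahl \cite{ekedahl-finite} proved this for the unramified Brauer group, and Scavia \cite{scavia-unramified} for the unramified cohomology group of degree $3$. Over $\Q$, Ekedahl also used N\'eron--Severi lattices to show that $\set{B(\Z/47)}\neq 1$.

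We show that (\ref{exp}) gives a decomposition of the diagonal, which accounts for the first two results and constrains cohomology in every degree. By a \emph{model} of a geometrically integral variety $U$ we mean a smooth projective geometrically integral variety which is stably birational to $U$. A model of $BG$ is a model of $\GL_N/G$. Let $X$ be a smooth projective geometrically integral variety of dimension $d$, and let $n\geq 1$. We say that $X$ has an \emph{\'etale decomposition of the diagonal modulo $n$} if there are a point $x\in X(F)$, a closed subset $D\subsetneq X$, and a $d$-cycle $Z$ on $X\times X$ supported on $D\times X$, such that
\begin{equation}\label{decomp}
[\Delta_X]=[X\times x]+[Z]
\end{equation}
in $H^{2d}_{\text{\'et}}(X\times X,\mu_n^{\otimes d})$. The cohomology is that of the $F$-variety $X\times X$, and not only that of its base change to $\overline F$.

\begin{thm}\label{main}
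Let $F$ be a field of characteristic zero, and let $G$ be a linear algebraic group over $F$ which satisfies (\ref{exp}). Let $X$ be a model of $BG$ or of $G^\circ$.
\begin{enumerate}[label=(\alph*)]
\item For every $n\geq 1$, the variety $X$ has an \'etale decomposition of the diagonal modulo $n$.
\item If $F=\CC$, then an equality of the form (\ref{decomp}) holds in $H^{2d}((X\times X)(\CC),\Z)$.
\end{enumerate}
\end{thm}

Part (b) says that $X$ has an integral cohomological decomposition of the diagonal in the sense of Voisin \cite{voisin}.

\begin{cor}\label{unramified}
Under the assumptions of Theorem \ref{main}, let $K/F$ be any field extension.
\begin{enumerate}[label=(\alph*)]
\item For all $i$, $j$ and $n$, every class in $H^i_{\text{\'et}}(X_K,\mu_n^{\otimes j})$ becomes constant in $H^i(K(X),\mu_n^{\otimes j})$.
\item We have $\on{Br}(X_K)=\on{Br}(K)$ and $H^3_{\on{nr}}(K(X)/K,\Q/\Z(2))=H^3(K,\Q/\Z(2))$.
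\end{enumerate}
\end{cor}

When $G$ is finite and $K=\CC$, part (b) is the combination of the results of Ekedahl and Scavia mentioned above. We will deduce Theorem \ref{main} from a statement about arbitrary varieties.

\begin{thm}\label{varieties}
Let $U$ and $V$ be geometrically integral $F$-varieties with $\set{U}=\set{V}$ in $K_0(\on{Stacks}_F)$. Let $X$ be a model of $U$ with an $F$-point, and let $Y$ be a model of $V$. If $Y$ has an \'etale decomposition of the diagonal modulo $n$, then so does $X$.
\end{thm}

In particular, whether or not the models of $BG$ have such a decomposition depends only on the element $\set{BG}$.

The groups considered in \cite{scavia} are of multiplicative type. For such groups we obtain a complete answer to Question \ref{question}.

\begin{thm}\label{mult}
Let $F$ be a field of characteristic zero, and let $A$ and $A'$ be $F$-groups of multiplicative type.
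\begin{enumerate}[label=(\alph*)]
\item If $\set{BA}=\set{BA'}$, then $BA$ and $BA'$ are stably birational.
\item If $A$ satisfies (\ref{exp}), then $A^\circ\times BA$ is stably rational.
\item Assume that $A$ is finite. Then $\set{BA}=1$ if and only if $A$ is the kernel of an isogeny from a quasi-split torus to itself.
\item Assume that $A$ is a torus. Then $\set{BA}=\set{A}^{-1}$ if and only if there are a quasi-split torus $P$, a direct factor $R$ of a quasi-split torus, and exact sequences
\[1\to A\to P\to R\to 1,\qquad 1\to R\to P\to A\to 1.\]
\end{enumerate}
\end{thm}

The factor $A^\circ$ in (b) cannot be omitted; see Remark \ref{swan}. It follows from (d) that the norm-one torus of a finite field extension satisfies (\ref{exp}) exactly when the extension is cyclic; see Corollary \ref{normone}.

For general $G$ our conclusion is weaker than stable rationality. It is also weaker than a decomposition of the diagonal in the Chow group, and it does not give the vanishing of all unramified classes of degree at least $4$. We obtain the Chow-theoretic statement only under a finiteness conjecture of Bass type; see Proposition \ref{bass}.

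The method of extracting invariants of $K_0(\on{Stacks}_F)$ from additive functors on smooth projective varieties is due to Ekedahl \cite{ekedahl-stacks}. It is the basis of \cite{ekedahl-finite} and \cite{scavia-unramified}, and a recent use of integral invariants of this kind appears in \cite{satriano-sundbo}. In those papers the functor is fixed in advance. Here we let it depend on the variety $X$ under study, so that the diagonal of $X$ becomes an element of one of its values. Over a finitely generated field these values are finite groups, and Theorem \ref{varieties} follows by counting their elements. For Theorem \ref{mult} we combine Ekedahl's lattice-valued invariant with a cancellation theorem of Oliver.

Section \ref{prelim} collects the facts that we need on special groups, lattices and cycle classes. Section \ref{measures} sets up the invariants, and Section \ref{theory} constructs the functor attached to $X$. Theorems \ref{main} and \ref{varieties} are proved in Section \ref{proofmain}, and Theorem \ref{mult} in Section \ref{proofmult}.

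\section{Preliminaries}\label{prelim}

Throughout, $F$ has characteristic zero, and a variety is a reduced separated $F$-scheme of finite type. A linear algebraic group $H$ is special if all $H$-torsors are Zariski-locally trivial. In that case $\set{H}$ is a unit of $K_0(\on{Stacks}_F)$, and for every closed subgroup $G\subseteq H$ the $H$-torsor $H/G\to BG$ gives
\begin{equation}\label{special}
\set{BG}=\set{H/G}\set{H}^{-1};
\end{equation}
see \cite[Corollary 2.4]{bergh}. This applies to $\GL_N$, to quasi-split tori, and to direct factors of quasi-split tori.

The varieties $\GL_N/G$ and $G^\circ$ are smooth, unirational, and have $F$-points. Their models are therefore unirational, and have $F$-points by the Lang--Nishimura lemma.

By a \emph{lattice} we mean a free abelian group of finite rank with a continuous action of $\on{Gal}(\overline F/F)$. The character module of a group $A$ of multiplicative type is denoted by $\widehat A$. A lattice is \emph{invertible} if it is a direct summand of a permutation lattice. Let $T$ be a torus, and let $X$ be a smooth projective compactification of $T$. There is an exact sequence of lattices
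\begin{equation}\label{flasque}
0\to \widehat T\to D_T\to S_T\to 0,
\end{equation}
where $S_T=\on{Pic}(X_{\overline F})$ and $D_T$ is the permutation lattice of divisors of $X_{\overline F}$ supported outside $T_{\overline F}$. By a theorem of Voskresenski\u{\i}, $S_T$ is flasque, and hence every extension of $S_T$ by a permutation lattice splits; see \cite[Lemme 1 and Proposition 6]{cts}.

We write $L(F)$ for the Grothendieck group of lattices with respect to direct sums.

\begin{lemma}\label{cancel}
If $[M]=[M']$ in $L(F)$, then $M\oplus C\cong M'\oplus C$ for some permutation lattice $C$.
\end{lemma}

\begin{proof}
We have $M\oplus N\cong M'\oplus N$ for some lattice $N$. Let $\Pi$ be a finite quotient of the Galois group through which it acts on $M$, $M'$ and $N$. By the Krull--Schmidt theorem over the rings $\Z_p[\Pi]$, the lattices $M$ and $M'$ are in the same genus. Roiter's theorem \cite[(31.28)]{curtis-reiner} then gives a projective ideal $\mathfrak A$ of $\Z[\Pi]$ such that
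\[M\oplus\Z[\Pi]\cong M'\oplus \mathfrak A.\]
Adding $N$ to both sides, we find that $\Z[\Pi]\oplus N'\cong \mathfrak A\oplus N'$, where $N':=M\oplus N$.

We now use the following theorem of Oliver \cite{oliver}; see also \cite[\S 2]{endo-kang}. If $\Pi$ is a finite group, and a projective ideal $\mathfrak A$ satisfies $\Z[\Pi]\oplus N'\cong\mathfrak A\oplus N'$ for some $\Pi$-lattice $N'$, then $\Z[\Pi]\oplus C_0\cong \mathfrak A\oplus C_0$ for some permutation $\Pi$-lattice $C_0$. The lemma follows with $C:=\Z[\Pi]\oplus C_0$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{finite}
Assume that $F$ is finitely generated over $\Q$, and let $W$ be a smooth $F$-variety. For all $i$ and $n$, the cycle map $\CH^i(W)\to H^{2i}_{\text{\'et}}(W,\mu_n^{\otimes i})$ has finite image.
\end{lemma}

\begin{proof}
Write $W$ as the generic fiber of a smooth morphism $\mathcal W\to S$ of finite type, where $S$ is a regular integral scheme of finite type over $\Z[1/n]$ with function field $F$. The scheme $\mathcal W$ is regular. By absolute purity \cite{fujiwara}, the closure in $\mathcal W$ of a cycle of codimension $i$ on $W$ has a class in $H^{2i}_{\text{\'et}}(\mathcal W,\mu_n^{\otimes i})$, and this class restricts to the class of the given cycle. The group $H^{2i}_{\text{\'et}}(\mathcal W,\mu_n^{\otimes i})$ is finite. Indeed, the higher direct images of $\mu_n^{\otimes i}$ on $\Spec\Z[1/n]$ are constructible \cite[Th.\ finitude]{sga}, and constructible sheaves on $\Spec\Z[1/n]$ have finite cohomology groups \cite[II, \S 3]{milne}.
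\end{proof}

\section{Invariants of motivic classes}\label{measures}

In this section we recall Ekedahl's construction, in the generality that we need. Let $Y$ and $Y'$ be smooth projective varieties, and let $Y_i$ be the connected components of $Y$. A \emph{correspondence of degree $s$} from $Y$ to $Y'$ is an element of $\bigoplus_i\CH_{\dim Y_i+s}(Y_i\times Y')$.

Let $\mathcal A$ be an additive category, and let $K_0(\mathcal A)$ be its Grothendieck group with respect to direct sums. A \emph{graded theory} with values in $\mathcal A$ consists of objects $A_j(Y)$, for $j\in\Z$ and $Y$ smooth and projective, and of morphisms
\[\gamma_*:A_j(Y)\to A_{j+s}(Y')\]
for every correspondence $\gamma$ of degree $s$. We require that $\gamma\mapsto\gamma_*$ respect sums, compositions and identities, and that $A_j(Y)=0$ for $j>\dim Y$.

\begin{lemma}\label{measure}
Given a graded theory, there are group homomorphisms $a_j:K_0(\on{Var}_F)\to K_0(\mathcal A)$ such that $a_j(Y)=[A_j(Y)]$ for all smooth projective $Y$. They have the following properties.
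\begin{enumerate}[label=(\alph*)]
\item $a_j(\LL\xi)=a_{j-1}(\xi)$ for all $\xi\in K_0(\on{Var}_F)$.
\item $a_j(U)=0$ for every variety $U$ of dimension less than $j$.
\item If $\set{U}=\set{V}$ in $K_0(\on{Stacks}_F)$, then $a_j(U)=a_j(V)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By functoriality, $A_j$ takes disjoint unions to direct sums. Let $\widetilde Y$ be the blow-up of $Y$ along a smooth subvariety $Z$ of codimension $c\geq 1$, with exceptional divisor $E$. The decompositions of the motives of $E$ and $\widetilde Y$ in \cite{manin} are given by integral correspondences, so
\[A_j(E)\cong\bigoplus_{i=0}^{c-1}A_{j-i}(Z),\qquad A_j(\widetilde Y)\cong A_j(Y)\oplus\bigoplus_{i=1}^{c-1}A_{j-i}(Z).\]
Thus $[A_j(\widetilde Y)]-[A_j(E)]=[A_j(Y)]-[A_j(Z)]$, and $a_j$ exists by Bittner's presentation \cite[Theorem 3.1 and Remark 3.2]{bittner}.

(a) This follows from $A_j(Y\times\PP^1)\cong A_j(Y)\oplus A_{j-1}(Y)$.

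(b) By resolution of singularities and induction on the dimension, $\set{U}$ is an integral combination of classes of smooth projective varieties of dimension at most $\dim U$.

(c) Let $\xi:=\set{U}-\set{V}\in K_0(\on{Var}_F)$. There is a monic polynomial $f\in\Z[t]$, say of degree $m$, such that $f(\LL)\xi=0$. Suppose that $a_j(\xi)\neq0$ for some $j$. By (b) we may take $j$ maximal. Then (a) gives $0=a_{j+m}(f(\LL)\xi)=a_j(\xi)$, a contradiction.
\end{proof}

A first example is given by the groups $N_j(Y)$ of $j$-cycles on $Y_{\overline F}$ modulo numerical equivalence. They are lattices by \cite[Example 19.1.4]{fulton}. We denote the associated homomorphisms by
\[\nu_j:K_0(\on{Var}_F)\to L(F).\]
If $\dim U\leq j$, then by Lemma \ref{measure}(b) the element $\nu_j(U)$ is the class of the permutation lattice on the $j$-dimensional irreducible components of $U_{\overline F}$. In particular, the dimension of $U$ is determined by its class in $K_0(\on{Stacks}_F)$.

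\begin{prop}\label{leading}
Let $U$ and $V$ be geometrically integral varieties with $\set{U}=\set{V}$ in $K_0(\on{Stacks}_F)$, and let $X$ and $Y$ be models of $U$ and $V$, respectively. For every graded theory we have
\[[A_{\dim X}(X)]=[A_{\dim Y}(Y)]\quad\text{in }K_0(\mathcal A).\]
\end{prop}

\begin{proof}
For an integral variety $W$, set $\ell(W):=a_{\dim W}(W)$. By Lemma \ref{measure}(b), $\ell(W)$ is a birational invariant. By (a) and (b), $\ell(W\times\PP^1)=\ell(W)$. Hence $\ell(X)=\ell(U)$ and $\ell(Y)=\ell(V)$. Since $\dim U=\dim V$, Lemma \ref{measure}(c) gives $\ell(U)=\ell(V)$.
\end{proof}

\section{The graded theory attached to a variety}\label{theory}

Fix an integer $n\geq 1$. For a connected smooth projective variety $W$ of dimension $w$, set
\[C_j(W):=\on{Im}\bigl(\CH_j(W)\to H^{2(w-j)}_{\text{\'et}}(W,\mu_n^{\otimes (w-j)})\bigr).\]
If $W$ is not connected, take the direct sum over its components. The cycle map commutes with pullbacks, products and proper pushforwards, so correspondences act on the groups $C_j(W)$.

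Now fix a smooth projective geometrically integral variety $X$ of dimension $d$, and let $Y$ be any smooth projective variety. We call an integral closed subvariety $T\subseteq Y\times X$ \emph{degenerate} if its image in $Y$ has dimension less than $\dim T$. Define
\[A^X_j(Y):=C_j(Y\times X)\big/\bigl\langle\, [T] : T\text{ is degenerate of dimension }j\,\bigr\rangle.\]
A correspondence $\gamma$ of degree $s$ from $Y$ to $Y'$ gives a homomorphism
\[\gamma_*:=(\gamma\times\Delta_X)_*:C_j(Y\times X)\to C_{j+s}(Y'\times X).\]

\begin{prop}\label{graded}
The groups $A^X_j(Y)$ form a graded theory. They are finite if $F$ is finitely generated over $\Q$.
\end{prop}

\begin{proof}
Finiteness follows from Lemma \ref{finite}. If $j>\dim Y$, then every $j$-dimensional subvariety of $Y\times X$ is degenerate, so $A_j^X(Y)=0$. It remains to show that, if $T\subseteq Y\times X$ is degenerate of dimension $j$, then $\gamma_*[T]$ is a combination of degenerate classes.

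Let $B$ be the image of $T$ in $Y$, so that $\dim B<j$. Let $\widetilde B\to B$ be a projective resolution of singularities, and let $\iota:\widetilde B\to Y$ be the induced morphism. Since $T$ dominates $B$, it has a strict transform $\widetilde T\subseteq\widetilde B\times X$, which maps birationally onto $T$. Therefore
\[\gamma_*[T]=(\gamma\circ\iota)_*[\widetilde T],\qquad \gamma\circ\iota\in \CH_{\dim B+s}(\widetilde B\times Y').\]
Choose a cycle representing $\gamma\circ\iota$, let $\Sigma\subseteq \widetilde B\times Y'$ be its support, and let $B'$ be the image of $\Sigma$ in $Y'$. Either $B'$ is empty, or
\[\dim B'\leq\dim B+s<j+s.\]
To compute $(\gamma\circ\iota)_*[\widetilde T]$, one intersects the pullbacks of $\gamma\circ\iota$ and $[\widetilde T]$ on the smooth variety $\widetilde B\times Y'\times X$, and pushes the result forward to $Y'\times X$. The intersection product is represented by a cycle on $\Sigma\times X$; see \cite[\S 8.1]{fulton}. Its pushforward is a $(j+s)$-cycle on $B'\times X$, and every component of such a cycle is degenerate.
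\end{proof}

Let $Y$ be smooth, projective and geometrically integral of dimension $e$. Pullback along $Y\to\Spec F$ is a correspondence of degree $e$. It gives a homomorphism
\[c_Y:C_0(X)=A^X_0(\Spec F)\to A^X_e(Y),\qquad [z]\mapsto[Y\times z].\]

\begin{lemma}\label{constant}
\begin{enumerate}[label=(\alph*)]
\item If $Y(F)\neq\emptyset$, then $c_Y$ is injective.
\item If $Y$ has an \'etale decomposition of the diagonal modulo $n$, then $c_Y$ is bijective.
\item If $c_X$ is surjective, then for every $x\in X(F)$ there is an \'etale decomposition (\ref{decomp}) modulo $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pullback along a point $y:\Spec F\to Y$ is a correspondence of degree $-e$. By Proposition \ref{graded} it induces a map $y^*:A_e^X(Y)\to C_0(X)$, which is left inverse to $c_Y$.

(b) Write $[\Delta_Y]=[Y\times y]+[Z]$ in $C_e(Y\times Y)$, with $Z$ supported on $D\times Y$ and $D\subsetneq Y$. View an element $\alpha\in\CH_e(Y\times X)$ as a correspondence of degree $0$ from $Y$ to $X$. In $C_e(Y\times X)$ we have
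\[[\alpha]=[\alpha\circ\Delta_Y]=[\alpha\circ(Y\times y)]+[\alpha\circ Z]=[Y\times\alpha_*(y)]+[\alpha\circ Z].\]
The last term is represented by an $e$-cycle on $D\times X$, so it vanishes in $A^X_e(Y)$. Hence $c_Y$ is surjective. It is injective by (a).

(c) We have $[\Delta_X]=c_X(z)$ in $A^X_d(X)$ for some $z\in C_0(X)$. Applying $x^*$ gives $z=x^*[\Delta_X]=[x]$. Thus, in $C_d(X\times X)$, the class $[\Delta_X]-[X\times x]$ is a combination of classes of $d$-dimensional subvarieties which do not dominate the first factor. This is (\ref{decomp}).
\end{proof}

\begin{lemma}\label{factor}
Let $X$ and $X'$ be smooth projective geometrically integral varieties. If $X\times X'$ has an \'etale decomposition of the diagonal modulo $n$, then so does $X$.
\end{lemma}

\begin{proof}
Set $Y:=X\times X'$. Since $Y(F)\neq \emptyset$, the variety $X$ has an $F$-point, and the projection $p:Y\to X$ has a section $\sigma$. Let $\alpha\in A^X_d(X)$. By Lemma \ref{constant}(b), $p^*\alpha=c_Y(z)$ for some $z\in C_0(X)$. Then $\alpha=\sigma^*p^*\alpha=\sigma^*c_Y(z)=c_X(z)$. Hence $c_X$ is surjective, and Lemma \ref{constant}(c) applies.
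\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{varieties}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{varieties}]
Fix $x\in X(F)$. We first reduce to the case where $F$ is finitely generated. By assumption, $f(\LL)(\set{U}-\set{V})=0$ in $K_0(\on{Var}_F)$, where $f(\LL)$ is a product of elements of the form $\LL$ and $\LL^i-1$. This identity is a consequence of finitely many scissor relations and isomorphisms. The varieties, the point $x$, the stable birational equivalences, and the cycles in the decomposition of $\Delta_Y$ also involve finitely many elements of $F$. Finally, \'etale cohomology commutes with the filtered union of the finitely generated subfields of $F$. All the hypotheses therefore hold over some finitely generated subfield. As the conclusion is stable under field extensions, we may assume that $F$ is finitely generated over $\Q$.

Let $d:=\dim X$ and $e:=\dim Y$. By Proposition \ref{graded}, $A^X$ is a graded theory with values in finite abelian groups. The order of a finite group is multiplicative under direct sums, so Proposition \ref{leading} and Lemma \ref{constant}(b) give
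\[|A^X_d(X)|=|A^X_e(Y)|=|C_0(X)|.\]
By Lemma \ref{constant}(a), the map $c_X:C_0(X)\to A^X_d(X)$ is injective. Its source and target are finite groups of the same order, so it is surjective. We conclude by Lemma \ref{constant}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose an embedding $G\subseteq\GL_N$. By (\ref{special}), formula (\ref{exp}) is equivalent to
\[\set{(\GL_N/G)\times G^\circ}=\set{\GL_N}.\]
Let $X_1$ be a model of $BG$ and let $X_2$ be a model of $G^\circ$. Then $X_1\times X_2$ is a model of $(\GL_N/G)\times G^\circ$ with an $F$-point. The point $\Spec F$ is a model of $\GL_N$, and it satisfies (\ref{decomp}) with $Z=0$. By Theorem \ref{varieties}, $X_1\times X_2$ has an \'etale decomposition of the diagonal modulo $n$. By Lemma \ref{factor}, so do $X_1$ and $X_2$.

(b) Let $H:=H^{2d}((X\times X)(\CC),\Z)$, and let $H_0\subseteq H$ be the subgroup generated by the classes of the $d$-dimensional subvarieties which do not dominate the first factor. The element $\delta:=[\Delta_X]-[X\times x]\in H$ does not depend on $x\in X(\CC)$. For every $n$, the group $H/nH$ embeds in $H^{2d}((X\times X)(\CC),\Z/n)$. By (a) and the comparison theorem between \'etale and singular cohomology, $\delta\in H_0+nH$. The image of $\delta$ in the finitely generated abelian group $H/H_0$ is thus divisible by every positive integer, and so it is zero.
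\end{proof}

\begin{proof}[Proof of Corollary \ref{unramified}]
Fix $n$, choose a decomposition (\ref{decomp}) modulo $n$, and consider the correspondence $\varepsilon:=\Delta_X-X\times x-Z$. It acts as zero on $H^i_{\text{\'et}}(X_K,\mu_n^{\otimes j})$, by the formula $\varepsilon^*\xi=p_{1*}([\varepsilon]\cup p_2^*\xi)$.

(a) We have $0=\varepsilon^*\xi=\xi-\xi(x)-Z^*\xi$, and $Z^*\xi$ vanishes on the complement of $D_K$. So $\xi$ agrees with the constant class $\xi(x)$ at the generic point.

(b) The statement on the Brauer group follows from (a), the Kummer sequence, and the injectivity of $\on{Br}(X_K)\to\on{Br}(K(X))$.

For degree $3$, write $H_{\on{nr}}:=H^3_{\on{nr}}(K(X)/K,\Q/\Z(2))$. There is an exact sequence
\[0\to\CH^2(X_K)\to H^4_{\text{\'et}}(X_K,\Z(2))\to H_{\on{nr}}\to0;\]
see \cite[Proposition 2.9]{kahn-cycles}. It comes from a triangle of motivic complexes with transfers, so it is compatible with correspondences. The same is true of the injection
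\[H^4_{\text{\'et}}(X_K,\Z(2))/n\hookrightarrow H^4_{\text{\'et}}(X_K,\mu_n^{\otimes2}).\]
It follows that $\varepsilon^*H_{\on{nr}}\subseteq nH_{\on{nr}}$. On the other hand, $Z^*$ is zero on $H_{\on{nr}}$, so $\varepsilon^*\xi=\xi-\xi(x)$ for $\xi\in H_{\on{nr}}$. The quotient of $H_{\on{nr}}$ by the constant classes is therefore divisible by $n$, for every $n$. This quotient is killed by the degree of a generically finite dominant rational map $\PP^d\dashrightarrow X$, by restriction and corestriction. Hence it is zero.
\end{proof}

The motivic form of the Bass conjecture predicts that the Chow groups of regular schemes of finite type over $\Z$ are finitely generated; see \cite{kahn-handbook}. It implies the hypothesis of the next proposition, which is not used elsewhere in the paper.

\begin{prop}\label{bass}
Assume that $\CH_j(W)/n$ is finite for all $j$, all $n\geq 1$, and all smooth projective varieties $W$ over finitely generated fields of characteristic zero. Then, in the setting of Theorem \ref{main}, an equality of the form (\ref{decomp}) holds in $\CH_d(X\times X)$.
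\end{prop}

\begin{proof}
In Section \ref{theory} and in the proofs of Theorems \ref{varieties} and \ref{main}(a), we used only three properties of the quotients $C_j(W)$ of $\CH_j(W)$. They are compatible with correspondences, they commute with filtered unions of fields, and they are finite over finitely generated fields. Under our assumption the same proofs apply to $C_j(W):=\CH_j(W)/n$, and give (\ref{decomp}) in $\CH_d(X\times X)/n$.

Let $\eta$ be the $F(X)$-point of $X$ given by the generic point. Restricting to the generic fiber of the first projection, we get $[\eta]-[x]=nz$ for some $z\in\CH_0(X_{F(X)})$, necessarily of degree zero. Take $n$ to be the degree of a generically finite dominant rational map $\PP^d\dashrightarrow X$. Then $n$ kills all zero-cycle classes of degree zero on $X_{F(X)}$, so $[\eta]=[x]$. The localization sequence for Chow groups now yields (\ref{decomp}).
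\end{proof}

\section{Proof of Theorem \ref{mult}}\label{proofmult}

For a torus $T$ of dimension $d$, set $h(T):=\nu_{d-1}(T)\in L(F)$.

\begin{lemma}\label{h}
With the notation of (\ref{flasque}), we have $h(T)=[S_T]-[D_T]$. Moreover, $h(T\times T')=h(T)+h(T')$ for all tori $T$ and $T'$, and $h(P)=-[\widehat P]$ if $P$ is quasi-split.
\end{lemma}

\begin{proof}
Let $X$ be the compactification used in (\ref{flasque}). Since $X_{\overline F}$ is rational, numerical and linear equivalence of divisors agree on it, so $\nu_{d-1}(X)=[S_T]$. Since $\dim(X\setminus T)\leq d-1$, we have $\nu_{d-1}(X\setminus T)=[D_T]$. This proves the first formula. The second follows by taking the product of compactifications of $T$ and $T'$. If $P$ is quasi-split, then (\ref{flasque}) splits for $P$, which gives the third.
\end{proof}

\begin{prop}\label{tori}
Let $T$ and $T'$ be tori. Then $\set{T}=\set{T'}$ in $K_0(\on{Stacks}_F)$ if and only if $h(T)=h(T')$. In this case, $T$ and $T'$ are stably birational.
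\end{prop}

\begin{proof}
If $\set{T}=\set{T'}$, then $\dim T=\dim T'$, and $h(T)=h(T')$ by Lemma \ref{measure}(c).

Assume that $h(T)=h(T')$. By Lemmas \ref{h} and \ref{cancel}, there is a permutation lattice $C$ such that
\[S:=S_T\oplus D_{T'}\oplus C\cong S_{T'}\oplus D_T\oplus C.\]
Let $D:=D_T\oplus D_{T'}\oplus C$. The sequences (\ref{flasque}) give two surjections $D\to S$, with kernels $\widehat T$ and $\widehat{T'}$. Their fiber product $M$ fits into exact sequences
\[0\to\widehat T\to M\to D\to0,\qquad 0\to\widehat{T'}\to M\to D\to 0.\]
Let $P$ be the quasi-split torus with character lattice $D$. The torus with character lattice $M$ is a $P$-torsor over $T$, and also a $P$-torsor over $T'$. As $P$ is special and rational, we conclude that $\set{T}=\set{T'}$, and that $T$ and $T'$ are stably birational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Choose an exact sequence
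\[1\to A\to P_0\to Q\to 1,\]
where $P_0$ is a quasi-split torus. By (\ref{special}), $\set{BA}=\set{Q}\set{P_0}^{-1}$. The torus $P_0$ is the group of units of an \'etale algebra, and this algebra is a generically free representation of $A$. By the no-name lemma, $Q$ is stably birational to $BA$.

(a) Choose $P_0'$ and $Q'$ in the same way for $A'$. The assumption says that $\set{Q\times P_0'}=\set{Q'\times P_0}$. By Proposition \ref{tori}, $Q$ and $Q'$ are stably birational.

(b) Formula (\ref{exp}) says that $\set{Q\times A^\circ}=\set{P_0}$. By Proposition \ref{tori}, $Q\times A^\circ$ is stably birational to the rational variety $P_0$.

Before proving (c) and (d), we form the pushout $M$ of the inclusions $\widehat Q\to\widehat{P_0}$ and $\widehat Q\to D_Q$. It is an extension of $S_Q$ by the permutation lattice $\widehat{P_0}$, so $M\cong\widehat{P_0}\oplus S_Q$. We obtain an exact sequence
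\begin{equation}\label{pushout}
0\to D_Q\to\widehat{P_0}\oplus S_Q\to\widehat A\to0.
\end{equation}

(c) If $A$ is the kernel of an isogeny $P\to P$ with $P$ quasi-split, then $\set{BA}=1$ by (\ref{special}). Conversely, assume that $\set{BA}=1$. Then $h(Q)=h(P_0)$, that is, $[\widehat{P_0}\oplus S_Q]=[D_Q]$. By Lemma \ref{cancel}, $\widehat{P_0}\oplus S_Q\oplus C\cong D_Q\oplus C$ for a permutation lattice $C$. Adding $C$ to the first two terms of (\ref{pushout}) exhibits $\widehat A$ as the cokernel of an injective endomorphism of the permutation lattice $D_Q\oplus C$, as required.

(d) Suppose that the two exact sequences exist. The first gives $\set{BA}=\set{R}\set{P}^{-1}$. Since $R$ is special, the second gives $\set{P}=\set{R}\set{A}$. Hence $\set{BA}\set{A}=1$.

Conversely, assume that $\set{BA}\set{A}=1$. Then $h(Q)+h(A)=h(P_0)$. By Lemmas \ref{h} and \ref{cancel}, there is a permutation lattice $C$ such that
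\[\widehat{P_0}\oplus S_Q\oplus S_A\oplus C\cong D_Q\oplus D_A\oplus C=:D.\]
In particular $S_A$ is invertible, and hence so is $I:=D_Q\oplus S_A\oplus C$. Add $S_A\oplus C$ to the first two terms of (\ref{pushout}), and add $D_Q\oplus C$ to the last two terms of the sequence (\ref{flasque}) for $A$. This gives exact sequences
\begin{equation}\label{two}
0\to I\to D\to\widehat A\to0,\qquad 0\to\widehat A\to D\to I\to0.
\end{equation}
We may take for $P$ and $R$ the tori with character lattices $D$ and $I$.
\end{proof}

\begin{cor}\label{normone}
\begin{enumerate}[label=(\alph*)]
\item Let $T$ be a torus split by a finite Galois extension with group $\Gamma$. If $\set{BT}=\set{T}^{-1}$, then $H^1(\Gamma,\widehat T)$ has the same order as the torsion subgroup of the coinvariants $\widehat T_\Gamma$.
\item The norm-one torus $R^{(1)}_{E/F}(\Gm)$ of a finite field extension $E/F$ satisfies (\ref{exp}) if and only if $E/F$ is cyclic.
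\end{enumerate}
\end{cor}

\begin{proof}
(a) Neither group changes when the splitting field is enlarged. We may thus assume that the sequences (\ref{two}) for $A=T$ are sequences of $\Gamma$-lattices. The Tate cohomology of the invertible lattices $D$ and $I$ vanishes in degrees $\pm1$. Omitting $\Gamma$ from the notation, we get exact sequences
\begin{gather*}
0\to \widehat H^{-1}(\widehat T)\to\widehat H^0(I)\to\widehat H^0(D)\to\widehat H^0(\widehat T)\to0,\\
0\to\widehat H^0(\widehat T)\to\widehat H^0(D)\to\widehat H^0(I)\to H^1(\widehat T)\to0.
\end{gather*}
Therefore $|H^1(\widehat T)|=|\widehat H^{-1}(\widehat T)|$, and $\widehat H^{-1}(\widehat T)$ is the torsion subgroup of $\widehat T_\Gamma$.

(b) Let $T:=R^{(1)}_{E/F}(\Gm)$. If $E/F$ is cyclic, then $T\cong R_{E/F}(\Gm)/\Gm$, and Theorem \ref{mult}(d) applies with $P=R_{E/F}(\Gm)$ and $R=\Gm$.

Conversely, assume (\ref{exp}). Let $\Gamma$ be the group of the Galois closure of $E/F$, and let $\Gamma_0\subseteq\Gamma$ be the subgroup fixing $E$, so that $\widehat T=\Z[\Gamma/\Gamma_0]/\Z$. Then $\widehat T_\Gamma$ is cyclic of order $[E:F]$, and $H^1(\Gamma,\widehat T)$ is the group of characters of $\Gamma$ which are trivial on $\Gamma_0$. By (a), the extension $E/F$ is abelian. The second sequence in (\ref{two}) shows that $\widehat T$ has a flasque resolution with invertible cokernel. By \cite[Theorem 1.5]{endo-miyata}, this forces all Sylow subgroups of $\Gamma$ to be cyclic. Hence $\Gamma$ is cyclic.
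\end{proof}

\begin{rmk}
Let $T=R^{(1)}_{E_1\times E_2/F}(\Gm)$, where $E_1$ and $E_2$ are distinct quadratic extensions of $F$, and let $\Gamma=\on{Gal}(E_1E_2/F)$. Then $H^1(\Gamma,\widehat T)=0$, whereas $\widehat T_\Gamma\cong\Z\oplus\Z/2$. Thus Corollary \ref{normone}(a) recovers the failure of (\ref{exp}) found in \cite[Theorem 1.5]{scavia}.
\end{rmk}

\begin{rmk}\label{swan}
Let $F=\Q$, let $\Gamma=\on{Gal}(\Q(\zeta_{47})/\Q)$, and let $T$ be the torus whose character lattice is the kernel of a surjection $\Z[\Gamma]\to\mu_{47}$. This ideal has index prime to $|\Gamma|$, so it is projective. Therefore $T$ is special, and it satisfies (\ref{exp}). On the other hand, $T$ is stably birational to $B(\Z/47)$, which is not stably rational by the work of Swan and Voskresenski\u{\i}; see \cite{swan} and \cite{voskresenskii}. Since $T\times BT$ is stably rational, $BT$ is not. This is why $A^\circ$ appears in Theorem \ref{mult}(b).
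\end{rmk}

\begin{thebibliography}{99}

\bibitem{bergh}
Daniel Bergh.
\newblock Motivic classes of some classifying stacks.
\newblock {\em J. Lond. Math. Soc.}, 93(1):219--243, 2016.

\bibitem{bittner}
Franziska Bittner.
\newblock The universal Euler characteristic for varieties of characteristic zero.
\newblock {\em Compos. Math.}, 140(4):1011--1032, 2004.

\bibitem{borisov}
Lev Borisov.
\newblock The class of the affine line is a zero divisor in the Grothendieck ring.
\newblock {\em J. Algebraic Geom.}, 27(2):203--209, 2018.

\bibitem{cts}
Jean-Louis Colliot-Th\'el\`ene and Jean-Jacques Sansuc.
\newblock La $R$-\'equivalence sur les tores.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 10(2):175--229, 1977.

\bibitem{curtis-reiner}
Charles W. Curtis and Irving Reiner.
\newblock {\em Methods of representation theory}, volume I.
\newblock Wiley, New York, 1981.

\bibitem{sga}
Pierre Deligne.
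\newblock {\em Cohomologie \'etale (SGA $4\frac12$)}, volume 569 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1977.

\bibitem{ekedahl-finite}
Torsten Ekedahl.
\newblock A geometric invariant of a finite group.
\newblock arXiv:0903.3148, 2009.

\bibitem{ekedahl-stacks}
Torsten Ekedahl.
\newblock The Grothendieck group of algebraic stacks.
\newblock arXiv:0903.3143, 2009.

\bibitem{endo-kang}
Shizuo Endo and Ming-chang Kang.
\newblock Function fields of algebraic tori revisited.
\newblock {\em Asian J. Math.}, 21(2):197--224, 2017.

\bibitem{endo-miyata}
Shizuo Endo and Takehiko Miyata.
\newblock On a classification of the function fields of algebraic tori.
\newblock {\em Nagoya Math. J.}, 56:85--104, 1975.

\bibitem{fujiwara}
Kazuhiro Fujiwara.
\newblock A proof of the absolute purity conjecture (after Gabber).
\newblock In {\em Algebraic geometry 2000, Azumino}, volume 36 of {\em Adv. Stud. Pure Math.}, pages 153--183. Math. Soc. Japan, Tokyo, 2002.

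\bibitem{fulton}
William Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, Berlin, second edition, 1998.

\bibitem{kahn-handbook}
Bruno Kahn.
\newblock Algebraic $K$-theory, algebraic cycles and arithmetic geometry.
\newblock In {\em Handbook of $K$-theory}, pages 351--428. Springer, Berlin, 2005.

\bibitem{kahn-cycles}
Bruno Kahn.
\newblock Classes de cycles motiviques \'etales.
\newblock {\em Algebra Number Theory}, 6(7):1369--1407, 2012.

\bibitem{larsen-lunts}
Michael Larsen and Valery A. Lunts.
\newblock Motivic measures and stable birational geometry.
\newblock {\em Mosc. Math. J.}, 3(1):85--95, 2003.

\bibitem{manin}
Yuri I. Manin.
\newblock Correspondences, motifs and monoidal transformations.
\newblock {\em Mat. Sb. (N.S.)}, 77(119):475--507, 1968.

\bibitem{milne}
James S. Milne.
\newblock {\em Arithmetic duality theorems}.
\newblock BookSurge, Charleston, second edition, 2006.

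\bibitem{oliver}
Robert Oliver.
\newblock $G$-actions on disks and permutation representations II.
\newblock {\em Math. Z.}, 157(3):237--263, 1977.

\bibitem{satriano-sundbo}
Matthew Satriano and Evan Sundbo.
\newblock $K$-equivalence and integral cohomology.
\newblock arXiv:2601.22085, 2026.

\bibitem{scavia}
Federico Scavia.
\newblock On the motivic class of an algebraic group.
\newblock {\em Algebra Number Theory}, 14(4):855--866, 2020. Numbering as in arXiv:1808.00056.

\bibitem{scavia-unramified}
Federico Scavia.
\newblock Motivic classes of classifying stacks of finite groups and unramified cohomology.
\newblock arXiv:2003.06995, 2020.

\bibitem{swan}
Richard G. Swan.
\newblock Invariant rational functions and a problem of Steenrod.
\newblock {\em Invent. Math.}, 7:148--158, 1969.

\bibitem{voisin}
Claire Voisin.
\newblock Abel--Jacobi map, integral Hodge classes and decomposition of the diagonal.
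\newblock {\em J. Algebraic Geom.}, 22(1):141--174, 2013.

\bibitem{voskresenskii}
V.~E. Voskresenski\u{\i}.
\newblock {\em Algebraic groups and their birational invariants}, volume 179 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1998.

\end{thebibliography}
\end{document}
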